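\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\xtil}{\widetilde{X}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rb}{\overline{R}}

\title[Continuous cohomology of locally simply connected spaces]{(Bounded) continuous cohomology\\ of locally simply connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuous cohomology, bounded cohomology, \v Cech cohomology, compact--open topology, averaging operators}

\begin{document}

\begin{abstract}
Frigerio proved that the real singular cochains which are continuous in the compact--open topology compute the singular cohomology of every metrizable locally contractible space. We weaken each of the two hypotheses. For paracompact locally contractible spaces, continuous cohomology is isometrically isomorphic to singular cohomology. For metrizable locally simply connected spaces, it is isomorphic to \v Cech cohomology in every degree. For both classes, continuous bounded cohomology is isometrically isomorphic to bounded cohomology.

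We also show that the two hypotheses cannot be weakened together. For paracompact locally simply connected spaces, continuous and \v Cech cohomology agree up to degree two, and may differ in degree three.
\end{abstract}

\maketitle

\section{Preliminaries and statements}

For a topological space $X$, let $S_n(X)$ be the space of singular $n$--simplices with the compact--open topology. We identify the module $C^n(X)$ of real singular cochains with the space of all real functions on $S_n(X)$. The continuous, the bounded, and the bounded continuous functions form subcomplexes $C_c^*(X)$, $C_b^*(X)$ and $C_{b,c}^*(X)$. The cohomology modules of these four complexes are denoted by $H^*(X)$, $H_c^*(X)$, $H_b^*(X)$ and $H_{b,c}^*(X)$. In each of them, the seminorm of a class is the infimum, possibly infinite, of the sup norms of its representatives. The inclusions induce norm--decreasing maps
$$
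i^*\colon H_c^*(X)\to H^*(X),\qquad i_b^*\colon H_{b,c}^*(X)\to H_b^*(X).
$$

Paracompact spaces are assumed to be Hausdorff. We say that $X$ is \emph{locally contractible} if every neighbourhood $U$ of any point contains a neighbourhood $V$ of that point such that $V\hookrightarrow U$ is null--homotopic. We say that $X$ is \emph{locally simply connected} if it is locally path connected and $V$ can be chosen so that every loop in $V$ is null--homotopic in $U$. Finally, $X$ is \emph{homologically locally connected} (HLC) if for every $n$ one can choose $V$ so that $V\hookrightarrow U$ induces zero on reduced integral singular homology in degree $n$. The first condition implies the other two.

\subsection{Continuous vs.~singular cohomology}
Bott~\cite{Bott} asserted that $i^*$ is an isomorphism for reasonable spaces, and Mostow~\cite{Mostow} pointed out the difficulty of proving this. Proofs were given by Mdzinarishvili~\cite{Mdz} and, under weaker hypotheses on the space, by Frigerio. Theorems 1.1--1.4 of~\cite{Fri} state the following.
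\begin{itemize}
\item If $X$ has the homotopy type of a metrizable locally contractible space, then $i^*$ is an isomorphism.
\item If $X$ has the homotopy type of a connected countable CW--complex, then $i^*$ is isometric and $i_b^*$ has an isometric right inverse.
\item If $X$ is paracompact and has a contractible universal covering, then $i^*$ and $i_b^*$ are isometric isomorphisms.
\end{itemize}
The second result was extended to certain CW--pairs by Frigerio and Pagliantini~\cite{FP}. Related results on bounded Borel cochains appear in~\cite{Loh,KPZ}.

Two obstacles are singled out in~\cite[Remarks 3.6 and 5.2]{Fri}. The proof of the first result uses the normality of $S_n(X)$, which can fail for paracompact locally contractible $X$. The injectivity of $i_b^*$ is left open, because Ivanov's contracting homotopy for the bounded cochains of a simply connected space is not known to preserve continuity. Our first theorem overcomes both.

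\begin{teo}\label{para:teo}
Let $X$ be homotopy equivalent to a paracompact locally contractible space. Then $i^*$ and $i_b^*$ are isometric isomorphisms.
\end{teo}

\subsection{Continuous vs.~\v Cech cohomology}
For paracompact $X$, let $\check H^*(X)$ be the real \v Cech cohomology of $X$, which we identify with the cohomology of the constant sheaf $\R$. In Section~\ref{sheaf:sec} we factor the classical map $\nu^*\colon\check H^*(X)\to H^*(X)$ as
$$
\check H^*(X)\xrightarrow{\ \kappa^*\ }H_c^*(X)\xrightarrow{\ i^*\ }H^*(X).
$$
The map $\nu^*$ is an isomorphism when $X$ is HLC~\cite[Section III.1]{Bredon}, which is a local condition in every dimension. For $\kappa^*$, local conditions in dimensions zero and one suffice.

\begin{teo}\label{metr:teo}
Let $X$ be metrizable and locally simply connected. Then:
\begin{enumerate}
\item $\kappa^n\colon \check H^n(X)\to H_c^n(X)$ is an isomorphism for every $n$;
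\item $i_b^n$ is an isometric isomorphism for every $n$;
\item $i^n$ is an isomorphism if and only if $\nu^n$ is, and in this case it is isometric.
\end{enumerate}
\end{teo}

\begin{cor}\label{hlc:cor}
Let $X$ be homotopy equivalent to a metrizable, locally simply connected, HLC space. Then $i^*$ and $i_b^*$ are isometric isomorphisms.
\end{cor}

The corollary applies for instance to $\prod_{n\geq2}S^n$. No non--empty open subset of this space is null--homotopic in it, so it is not homotopy equivalent to a locally contractible space. On the other hand, Theorem~\ref{metr:teo} shows that the shrinking wedge of countably many $2$--spheres has $H_c^3=0$, whereas $H^3\neq0$ by a theorem of Barratt and Milnor~\cite{BM}.

\subsection{Sharpness of the hypotheses}
Theorems~\ref{para:teo} and~\ref{metr:teo} suggest that $\kappa^*$ and $i_b^*$ should be isomorphisms for all paracompact locally simply connected spaces. This is false, and we determine the first degree in which $\kappa^*$ can fail to be an isomorphism.

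\begin{teo}\label{sharp:teo}
\leavevmode
\begin{enumerate}
\item If $X$ is paracompact and locally simply connected, then $\kappa^n$ is an isomorphism for $n\leq2$.
\item There exists a paracompact weakly contractible space $X$, with a basis of paracompact weakly contractible open sets, such that $H_c^3(X)\neq0$. Moreover, $H^3_{b,c}(V)\neq0$ for some member $V$ of this basis.
\end{enumerate}
\end{teo}

In~(2) we have $\check H^3(X)=H^3(X)=0$ and $H_b^3(V)=0$. So ``metrizable'' cannot be replaced by ``paracompact'' in Theorem~\ref{metr:teo} or in Corollary~\ref{hlc:cor}. Two easier examples show that paracompactness cannot be omitted from Theorem~\ref{para:teo}, and that local path connectedness is not enough in Theorem~\ref{metr:teo}. We do not know whether $i^*$ is an isomorphism for every metrizable HLC space.

\subsection{Plan of the paper}
In Section~\ref{sheaf:sec} we reduce the study of $\kappa^*$ to the local vanishing of continuous \emph{bounded} cohomology. In Section~\ref{aver:sec} we show how to average continuously over the paths ending at a given point and over the discs bounding a given loop. In Section~\ref{bounded:sec} we combine these averages with $\ell^1$--chains on finite model complexes, and obtain a contracting homotopy which preserves continuity. The positive results are deduced in Section~\ref{proofs:sec}, and the examples are described in Section~\ref{ex:sec}.

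\section{Continuous cohomology of paracompact spaces}\label{sheaf:sec}

For compact Hausdorff $K$, we denote by $F(K,X)$ the space of continuous maps $K\to X$, with the compact--open topology. We use freely that restricting, composing and gluing such maps are continuous operations, and that $f\mapsto\min (u\circ f)$ and $f\mapsto\max (u\circ f)$ are continuous for every continuous $u\colon X\to\R$. The sets $F(K,U)$, with $U\ni x$ open, form a neighbourhood basis of the constant map at $x$. Partitions of unity are always locally finite.

All four cohomology theories are homotopy invariant (see~\cite[Proposition 2.4]{Fri}). Hence homotopy equivalences induce isometric isomorphisms commuting with $i^*$ and $i_b^*$.

\subsection{Sheafified cochains}
We follow the sheaf--theoretic approach of~\cite{Mostow} and~\cite[Section 3]{Fri}. Let $X$ be paracompact, and let $\mathcal C_c^n$ and $\mathcal C^n$ be the sheaves associated with $U\mapsto C_c^n(U)$ and $U\mapsto C^n(U)$. Denote by $e_0,\ldots,e_n$ the vertices of $\Delta_n$. The formula $(u\varphi)(s)=u(s(e_0))\varphi(s)$ makes both sheaves modules over the sheaf of continuous functions, so they are soft.

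\begin{lemma}\label{sheaf:lemma}
The map $C_c^*(X)\to\mathcal C_c^*(X)$ induces an isomorphism in cohomology.
\end{lemma}
\begin{proof}
Its kernel consists of the continuous cochains which vanish on all simplices contained in members of some open cover. This complex has trivial cohomology for every space~\cite[Proposition 2.7]{Fri}. It remains to prove that the map is onto.

A section of $\mathcal C_c^n$ is given by an open cover $\{U_i\}$ and cochains $\varphi_i\in C_c^n(U_i)$ whose germs agree on the overlaps. Take a partition of unity $\{\rho_i\}$ with $\supp\rho_i\subseteq U_i$. Take also continuous functions $\chi_i\colon X\to[0,1]$ with $\supp\chi_i\subseteq U_i$ and $\chi_i=1$ on a neighbourhood of $\supp\rho_i$. Set
$$
\varphi(s)=\sum_i\rho_i(s(e_0))\cdot\min(\chi_i\circ s)\cdot\varphi_i(s),
$$
where the $i$--th term is zero if $s\notin S_n(U_i)$. This term is continuous on the open set $S_n(U_i)$ and vanishes off the closed set $S_n(\supp\chi_i)$. The sum is locally finite, so $\varphi$ is continuous.

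On the simplices in a small neighbourhood of a point $x$, only the indices with $x\in\supp\rho_i$ contribute. For these indices $\chi_i=1$ near $x$ and the $\varphi_i$ agree near $x$. Thus $\varphi$ has the prescribed germ at $x$.
\end{proof}

By the lemma and its classical analogue for $\mathcal C^*$, the hypercohomology modules of $\mathcal C_c^*$ and $\mathcal C^*$ are $H_c^*(X)$ and $H^*(X)$. We define $\kappa^*$ as the map induced by the augmentation $\R\to\mathcal C_c^*$. Since $\nu^*$ is induced by $\R\to\mathcal C^*$, we have $\nu^*=i^*\circ\kappa^*$.

\subsection{A local criterion}
Bounded cohomology enters because continuous cochains are locally bounded.

\begin{prop}\label{local:prop}
Let $X$ be paracompact and locally path connected, and let $n\geq0$. Suppose that every open neighbourhood $U$ of any point contains an open neighbourhood $V$ of that point such that $H^q_{b,c}(U)\to H^q_{b,c}(V)$ is zero for $1\leq q\leq n$. Then $\kappa^q$ is an isomorphism for $q\leq n$.
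\end{prop}
\begin{proof}
Let $\mathcal H^q$ be the cohomology sheaves of $\mathcal C_c^*$. Local path connectedness gives $\mathcal H^0=\R$. Let $\varphi$ be a continuous $q$--cocycle defined near $x$, with $1\leq q\leq n$. Being continuous at the constant simplex, $\varphi$ is bounded on $S_q(U)$ for some open $U\ni x$. By hypothesis it has a continuous primitive on a smaller neighbourhood. So $\mathcal H^q=0$ for $1\leq q\leq n$. The claim follows from the spectral sequence $H^p(X;\mathcal H^q)\Rightarrow H_c^{p+q}(X)$, whose edge map is $\kappa^*$.
\end{proof}

\section{Averaging over paths and discs}\label{aver:sec}

\subsection{Averageable maps}
A \emph{mean} on a space is a positive linear functional on its bounded continuous functions which takes the value $1$ on the constant $1$. The next definition is a version with parameters of the regular averaging operators of Milutin and Pe\l czy\'nski (see~\cite{Ditor}).

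\begin{defn}\label{aver:def}
A continuous map $p\colon P\to Y$ is \emph{averageable} if there are means $\mu_y$ on the fibres $p^{-1}(y)$, $y\in Y$, with the following property. For every space $T$, every continuous $g\colon T\to Y$ and every bounded continuous function $\Phi$ on $T\times_YP$, the function $t\mapsto\mu_{g(t)}(\Phi(t,\cdot))$ is continuous.
\end{defn}

\begin{lemma}\label{aver:lemma}
The map $p\colon P\to Y$ is averageable in each of the following cases.
\begin{enumerate}
\item There is a continuous $r\colon Q\to P$ such that $p\circ r$ is averageable.
\item There is a partition of unity $\{\rho_i\}$ on $Y$ such that $p$ has a continuous section $\sigma_i$ over each set $\{\rho_i>0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case~(1), push the means forward by $r$. In case~(2), let $\mu_y(\Phi)=\sum_i\rho_i(y)\Phi(\sigma_i(y))$. Each function $\rho_i(g(t))\Phi(t,\sigma_i(g(t)))$ extends continuously by zero, because $\Phi$ is bounded.
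\end{proof}

For a pointed space $(X,x_0)$, let $PX$ be the space of paths starting at $x_0$, and let $LX=F(\partial\Delta_2,X)$. We call a simply connected space $X$ \emph{fillable} if, for some $x_0$, the endpoint map and the restriction map
$$
\ev\colon PX\to X,\qquad \res\colon S_2(X)\to LX
$$
are both averageable. Note that $LX$ is path connected when $X$ is simply connected.

\subsection{The metrizable case}
The space $Q$ in the next proof is the standard construction of a Milutin map from a sequence of partitions of unity (compare~\cite{Ditor,RSS}).

\begin{lemma}\label{paths:lemma}
Let $(Y,y_0)$ be a connected, locally path connected metric space. Then $\ev\colon PY\to Y$ is averageable.
\end{lemma}
\begin{proof}
For $k\geq1$, choose a partition of unity $\{\rho^k_i\}_{i\in I_k}$ such that $\supp\rho_i^k$ lies in a path connected open set $U_i^k$ of diameter at most $2^{-k}$, and choose points $y_i^k\in U_i^k$. For $k=0$ take the single function $1$, the set $Y$ and the point $y_0$. Whenever $U_i^k\cap U_j^{k+1}\neq\emptyset$, fix a path from $y_i^k$ to $y_j^{k+1}$ in $U_i^k\cup U_j^{k+1}$.

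The set $I_k(y)=\{i\mid y\in\supp\rho_i^k\}$ is finite, and contains $I_k(y')$ for all $y'$ near $y$. Give each $I_k$ the discrete topology and put
$$
Q=\big\{(y,\mathbf i)\in Y\times\textstyle\prod_kI_k\ \big|\ i_k\in I_k(y)\text{ for all }k\big\}.
$$
Let $r(y,\mathbf i)$ be the path which runs through the chosen path from $y^k_{i_k}$ to $y^{k+1}_{i_{k+1}}$ during $[1-2^{-k},1-2^{-k-1}]$, and takes the value $y$ at time $1$. For $N\geq1$, this path is determined by $i_0,\ldots,i_N$ up to time $1-2^{-N}$, and afterwards it stays within $2^{-N}$ of $y$. Hence $r\colon Q\to PY$ is well defined and continuous. By Lemma~\ref{aver:lemma}(1), it suffices to show that $Q\to Y$ is averageable.

On the compact fibre $\prod_kI_k(y)$, let $\mu_y$ be the product of the probability measures with weights $\rho_i^k(y)$. Take $g$ and $\Phi$ as in Definition~\ref{aver:def}, a point $t_0\in T$ and $\varepsilon>0$. By compactness of the fibre over $g(t_0)$, there are $N$ and a neighbourhood $W$ of $t_0$ with the following property: for every $\mathbf j\in\prod_{k\leq N}I_k(g(t_0))$, the function $\Phi(t,\mathbf i)$ is within $\varepsilon$ of a constant $c_{\mathbf j}$ whenever $t\in W$ and $\mathbf i$ begins with $\mathbf j$. Shrink $W$ so that $I_k(g(t))\subseteq I_k(g(t_0))$ for $t\in W$ and $k\leq N$. Then, on $W$, the function $\mu_{g(t)}(\Phi(t,\cdot))$ is within $\varepsilon$ of the continuous function
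$$
\sum_{\mathbf j}c_{\mathbf j}\prod_{k\leq N}\rho^k_{j_k}(g(t)).
$$
As $\varepsilon$ is arbitrary, it is continuous at $t_0$.
\end{proof}

\begin{prop}\label{metrfill:prop}
A metrizable, simply connected, locally simply connected space $X$ is fillable.
\end{prop}
\begin{proof}
Lemma~\ref{paths:lemma} applies to $X$. It also applies to $LX$ with the sup metric, once we check that $LX$ is locally path connected.

Let $\gamma\in LX$ and $\varepsilon>0$. Divide $\partial\Delta_2$ into arcs $J_l$ such that $\gamma(J_l)$ lies in an open set $V_l$ whose loops are null--homotopic in a set $U_l\supseteq V_l$ of diameter less than $\varepsilon$. Let $t_l$ be the common endpoint of $J_l$ and $J_{l+1}$. If $\gamma'$ is close enough to $\gamma$, then $\gamma'(J_l)\subseteq V_l$, and $\gamma'(t_l)$ can be joined to $\gamma(t_l)$ in $V_l\cap V_{l+1}$. Filling the resulting quadrilaterals in the sets $U_l$, we get a path from $\gamma$ to $\gamma'$ in the $\varepsilon$--ball about $\gamma$. So the path components of open subsets of $LX$ are open.

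A path in $LX$ starting at a constant loop defines a map on the cone over $\partial\Delta_2$, that is, on $\Delta_2$. Thus the averageable map $P(LX)\to LX$ factors through $\res$, and Lemma~\ref{aver:lemma}(1) concludes the proof.
\end{proof}

\subsection{The locally contractible case}
Here $LX$ need not be paracompact. We construct the required partition of unity directly, by the device used in the local--to--global theorem for fibrations (see~\cite{Dold}).

\begin{prop}\label{parafill:prop}
A paracompact, simply connected, locally contractible space $X$ is fillable.
\end{prop}
\begin{proof}
Cover $X$ by open sets $U_i$ which are null--homotopic in $X$, so that $\ev$ has continuous sections $a_i\colon U_i\to PX$. Take a partition of unity $\{\rho_i\}$ with $\supp\rho_i\subseteq U_i$. By Lemma~\ref{aver:lemma}(2), $\ev$ is averageable.

Every point has an open neighbourhood $W$ which meets only the supports containing that point, and which is null--homotopic in the intersection of the corresponding sets $U_i$. Suppose that $\supp\rho_i$ and $\supp\rho_{i'}$ meet $W$. The map sending $x\in W$ to the loop formed by $a_i(x)$ and $a_{i'}(x)$ is then null--homotopic. Since $LX$ is path connected, these loops can be filled by singular bigons $b^W_{ii'}(x)$ depending continuously on $x\in W$. Let $\{\tau_W\}$ be a partition of unity subordinate to a cover by such sets $W$.

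For each $N\geq3$, divide $\partial\Delta_2$ into $N$ equal arcs $J_l$, $l\in\mathbb Z/N$, and let $t_l$ be the common endpoint of $J_l$ and $J_{l+1}$. For a tuple $\lambda=(i_1,\ldots,i_N;W_1,\ldots,W_N)$ put $|\lambda|=N$ and
$$
f_\lambda(\gamma)=\prod_{l}\Big(\tau_{W_l}(\gamma(t_l))\cdot\min_{J_l}(\rho_{i_l}\circ\gamma)\Big),\qquad\gamma\in LX.
$$
The map $\res$ has a continuous section over $\{f_\lambda>0\}$. Indeed, cut $\Delta_2$ into $N$ sectors over the arcs $J_l$, separated by $N$ bigons which run from the centre to the points $t_l$. Map the $l$--th sector by the paths $a_{i_l}(\gamma(t))$, $t\in J_l$, and the $l$--th bigon by $b^{W_l}_{i_li_{l+1}}(\gamma(t_l))$.

The sets $\{f_\lambda>0\}$ cover $LX$, and for fixed $|\lambda|$ they form a locally finite family. So the functions
$$
g_\lambda=\max\Big\{0,\ f_\lambda-|\lambda|\sum_{|\lambda'|<|\lambda|}f_{\lambda'}\Big\}
$$
are continuous. Given $\gamma$, take $\lambda_0$ with $f_{\lambda_0}(\gamma)>0$ and $|\lambda_0|$ minimal. Then $g_{\lambda_0}(\gamma)>0$, and on some neighbourhood of $\gamma$ all $g_\lambda$ with $|\lambda|$ large vanish. Normalizing the $g_\lambda$ gives a partition of unity to which Lemma~\ref{aver:lemma}(2) applies.
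\end{proof}

\section{Bounded continuous cohomology of simply connected spaces}\label{bounded:sec}

In this section complexes are augmented by $\R$ in degree $-1$. A \emph{contracting homotopy} is a sequence of linear maps $k^n\colon C^n\to C^{n-1}$ with $\delta k+k\delta=\Id$.

\subsection{Ivanov's theorem and $\ell^1$--chains}
We rely on Ivanov's strengthening of a vanishing theorem of Gromov~\cite{Gromov}.

\begin{teo}[{\cite{Iva87}, \cite[Section 5]{Iva17}}]\label{ivanov:teo}
If $K$ is a connected CW--complex with amenable fundamental group, then $C_b^*(K)$ has a contracting homotopy of norm at most $1$ in every degree.
\end{teo}

For such $K$ the complex $C_*^{\ell^1}(K)$ of absolutely summable singular chains is exact, since its dual complex is exact (see~\cite{MM}). The next consequence is also known (see~\cite{Iva17}); we include a proof of the form we need.

\begin{lemma}\label{ivanov:lemma}
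For every simply connected space $X$, the complex $C_b^*(X)$ has a contracting homotopy of norm at most $1$ in every degree.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a finite set of singular simplices closed under taking faces. Glue these simplices into a finite complex, and attach a cone over its $1$--skeleton. We obtain a simply connected complex $K_\Sigma$, a map $f_\Sigma\colon K_\Sigma\to X$, and lifts $s_\Sigma$ of the simplices $s\in\Sigma$ which are compatible with faces. Let $k_\Sigma$ be given by Theorem~\ref{ivanov:teo}. Then
$$
(k\varphi)(s)=\lim_\Sigma\,(k_\Sigma f_\Sigma^*\varphi)(s_\Sigma)
$$
has the required properties, where the limit is taken along an ultrafilter containing all the sets $\{\Sigma\mid\Sigma\supseteq\Sigma_0\}$.
\end{proof}

The following observation links $\ell^1$--chains with continuity.

\begin{lemma}\label{ell1:lemma}
Let $K$ be a finite complex, $c\in C_n^{\ell^1}(K)$ and $\varphi\in C^n_{b,c}(X)$. Then $f\mapsto\varphi(f_*c)$ is a continuous function on $F(K,X)$, bounded by $\|c\|_1\|\varphi\|$.
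\end{lemma}
\begin{proof}
If $c=\sum a_j\sigma_j$, the series $\sum a_j\varphi(f\circ\sigma_j)$ converges uniformly.
\end{proof}

\subsection{A continuous contracting homotopy}
In a simply connected space one can cone off the $1$--skeleta of simplices compatibly, but in general not the whole simplices. We replace the missing part of the cone by a fixed $\ell^1$--chain, found by the method of acyclic models.

\begin{prop}\label{contract:prop}
There are constants $A_n$ such that, for every fillable space $X$, the complex $C^*_{b,c}(X)$ has a contracting homotopy with $\|k^n\|\leq A_n$ for all $n$.
\end{prop}
\begin{proof}
Let $K_n$ be the union of $\Delta_n$ with the cone, of apex $v$, over the $1$--skeleton of $\Delta_n$, and let $K_{-1}=\{v\}$. These complexes are simply connected, and the face inclusions extend to maps $\partial^i\colon K_{n-1}\to K_n$ fixing $v$. Let $\iota_n$ be the inclusion $\Delta_n\hookrightarrow K_n$. Starting with $c_{-1}=v$, choose chains $c_n\in C^{\ell^1}_{n+1}(K_n)$ such that
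\begin{equation}\label{model:eq}
\partial c_n=\iota_n-\sum_{i=0}^n(-1)^i\partial^i_*c_{n-1}.
\end{equation}
This is possible because the right--hand side is a cycle by induction, and $C_*^{\ell^1}(K_n)$ is exact.

Let $s\in S_n(X)$. An extension $f\colon K_n\to X$ of $s$ with $f(v)=x_0$ consists of:
\begin{itemize}
\item paths $p_i\in\ev^{-1}(s(e_i))$, for $0\leq i\leq n$;
\item triangles $\tau_{ij}$, for $i<j$, in the fibre of $\res$ over the loop formed by $p_i$, $s|_{[e_i,e_j]}$ and $p_j$.
\end{itemize}
Fix means for $\ev$ and $\res$ as in Definition~\ref{aver:def}. Given a bounded continuous function $\Phi$ on $F(K_n,X)$, average out the variables $\tau_{ij}$ one at a time in lexicographic order, and then $p_0,\ldots,p_n$ in this order. By Definition~\ref{aver:def}, each step yields a bounded continuous function of $s$ and of the remaining variables. So the result $\mathcal M_s(\Phi)$ is continuous in $s$, and $|\mathcal M_s(\Phi)|\leq\|\Phi\|$.

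Face inclusions preserve both orders, and the mean used for a variable belonging to a face depends only on data belonging to that face. Averaging over a variable on which a function does not depend has no effect. Therefore, for bounded continuous $\Phi$ on $F(K_{n-1},X)$,
\begin{equation}\label{face:eq}
\mathcal M_s\big(f\mapsto\Phi(f\circ\partial^i)\big)=\mathcal M_{s\circ\partial^i}(\Phi).
\end{equation}

Set $k^0\varphi=\varphi(x_0)$ and, for $\varphi\in C^{n+1}_{b,c}(X)$ with $n\geq0$,
$$
(k^{n+1}\varphi)(s)=\mathcal M_s\big(f\mapsto\varphi(f_*c_n)\big).
$$
By Lemma~\ref{ell1:lemma} this is a continuous cochain of norm at most $\|c_n\|_1\|\varphi\|$. For $\varphi\in C^n_{b,c}(X)$, equations~\eqref{model:eq} and~\eqref{face:eq} give
$$
(k\delta\varphi)(s)=\mathcal M_s\big(f\mapsto\varphi(f_*\partial c_n)\big)=\varphi(s)-(\delta k\varphi)(s),
$$
as required.
\end{proof}

\subsection{Degrees one and two}
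In low degrees fillability is not needed.

\begin{prop}\label{low:prop}
If $X$ is paracompact, simply connected and locally path connected, then $H^1_{b,c}(X)=H^2_{b,c}(X)=0$.
\end{prop}
\begin{proof}
The statement in degree one is contained in~\cite[Theorem 1.5]{Fri}. Let $\varphi\in C^2_{b,c}(X)$ be a cocycle. By Lemma~\ref{ivanov:lemma}, $\varphi=\delta\psi$ with $\psi$ bounded. The value of $\psi$ on the constant path $c_x$ equals the value of $\varphi$ on the constant $2$--simplex at $x$. So $s\mapsto\psi(c_{s(0)})$ is a bounded continuous cochain. Subtracting it from $\psi$, and its coboundary from $\varphi$, we may assume that $\psi$ vanishes on constant paths.

Consider quadrilaterals $(s,s',a,b)$ of paths, where $a$ joins $s(0)$ to $s'(0)$ and $b$ joins $s(1)$ to $s'(1)$. Every $1$--cycle in a circle bounds an $\ell^1$--chain. By Lemma~\ref{ell1:lemma}, the function
$$
\Psi(s,s',a,b)=\psi(s)+\psi(b)-\psi(s')-\psi(a)
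$$
is therefore continuous. It does not change if a coboundary is added to $\psi$.

Put $|\psi|_0=\sup_{x}\inf_{V}\sup_{S_1(V)}|\psi|$, where $V$ ranges over the neighbourhoods of $x$. We claim that, if $|\psi|_0<\varepsilon$, there is $f\colon X\to\R$ with $\|f\|\leq\varepsilon$ and $|\psi-\delta f|_0<\varepsilon/2$.

Each $x$ has a path connected open neighbourhood $U_x$ on whose paths $|\psi|\leq\varepsilon$, and on whose quadrilaterals $|\Psi|\leq\varepsilon/3$. For $y\in U_x$ choose a path $p_y$ from $x$ to $y$ in $U_x$, and set $f_x(y)=\psi(p_y)$. The quadrilaterals $(c_x,s,p_{s(0)},p_{s(1)})$ show that $|\psi-\delta f_x|\leq\varepsilon/3$ on $S_1(U_x)$. Take a partition of unity with $\supp\rho_x\subseteq U_x$, and let $f=\sum_x\rho_xf_x$. For $s$ close to a constant path $c_y$ we have
$$
(\psi-\delta f)(s)=\sum_x\rho_x(s(0))\,(\psi-\delta f_x)(s)-\sum_x\delta\rho_x(s)\,f_x(s(1)),
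$$
where $x$ ranges over the finitely many indices with $y\in\supp\rho_x$. The last sum tends to $0$ as $s\to c_y$. This proves the claim.

Applying the claim repeatedly and summing the functions obtained, we find a bounded $f$ such that $\psi'=\psi-\delta f$ satisfies $|\psi'|_0=0$. Fix a path $s$. If $s'$ is close enough to $s$, we can complete the pair to a quadrilateral with $a$ and $b$ as close as we wish to $c_{s(0)}$ and $c_{s(1)}$. Since $\Psi(s,s,c_{s(0)},c_{s(1)})=0$, the difference
$$
\psi'(s)-\psi'(s')=\Psi(s,s',a,b)+\psi'(a)-\psi'(b)
$$
tends to $0$ as $s'\to s$. So $\psi'$ is a bounded continuous primitive of $\varphi$.
\end{proof}

\section{Proofs of Theorems~\ref{para:teo}, \ref{metr:teo} and~\ref{sharp:teo}(1)}\label{proofs:sec}

We use the following standard facts (see~\cite[Chapter 5]{Eng}). An $F_\sigma$--subset of a paracompact space is paracompact. A covering space of a paracompact space is paracompact, since it has a locally finite closed cover by paracompact subspaces. A paracompact locally metrizable space is metrizable, so a covering space of a metrizable space is metrizable.

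\subsection{The bounded case}

\begin{prop}\label{descent:prop}
Let $X$ be paracompact and locally contractible, or metrizable and locally simply connected. Then the inclusion $C^*_{b,c}(X)\hookrightarrow C_b^*(X)$ has a norm--decreasing chain homotopy inverse. Consequently $i_b^*$ is an isometric isomorphism, and $i^n$ preserves the seminorm whenever it is injective.
\end{prop}
\begin{proof}
Suppose first that $X$ is connected, with universal covering $\xtil$ and deck group $\Gamma$. We need three results from~\cite{Fri}, valid for every path connected paracompact space with a universal covering.
\begin{enumerate}
\item[(a)] Pull--back identifies $C_b^*(X)$ and $C^*_{b,c}(X)$ isometrically with the $\Gamma$--invariant parts of $C_b^*(\xtil)$ and $C^*_{b,c}(\xtil)$ \cite[Lemma 5.1]{Fri}.
\item[(b)] There is a continuous $h\colon\xtil\to[0,1]$ whose $\Gamma$--translates form a partition of unity \cite[Lemma 4.7]{Fri}.
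\item[(c)] If $C_b^*(\xtil)$ has a contracting homotopy of norm at most $1$, then there is a norm--decreasing equivariant chain map $\theta\colon C_b^*(\xtil)\to C^*_{b,c}(\xtil)$ extending $\Id_\R$. It is the composite of the maps in~\cite[Propositions 4.5 and 4.11]{Fri}.
\end{enumerate}
The hypothesis of~(c) holds by Lemma~\ref{ivanov:lemma}.

Let $C^*$ be either $C_b^*(\xtil)$ or $C^*_{b,c}(\xtil)$, and regard $\theta$ as a self--map of $C^*$. The space $\xtil$ is fillable by Proposition~\ref{metrfill:prop} or~\ref{parafill:prop}. So, by Lemma~\ref{ivanov:lemma} and Proposition~\ref{contract:prop}, in both cases $C^*$ has a contracting homotopy $k$ with $\|k^n\|$ bounded in terms of $n$ only.

We now run the usual comparison argument for resolutions. Let $D^0=0$, and define inductively $u^n=\theta-\Id-\delta D^n$ on $C^n$, and $D^{n+1}\colon C^{n+1}\to C^n$ by
$$
(D^{n+1}\varphi)(s)=\sum_{g\in\Gamma}h\big(g^{-1}s(e_0)\big)\cdot\big(g\,u^nk^{n+1}g^{-1}\varphi\big)(s).
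$$
The sum is locally finite, so $D^{n+1}$ does take values in $C^n$. It is equivariant, and $\|D^{n+1}\|\leq\|u^n\|\,\|k^{n+1}\|$.

We have $u^0\delta=0$. If $u^n\delta=0$, then $u^nk\delta=u^n$. As $u^n$ is equivariant, this gives $D^{n+1}\delta=u^n$, and hence $u^{n+1}\delta=\delta(\theta-\Id-u^n)=0$. By induction,
$$
\theta-\Id=\delta D+D\delta
$$
in every degree, with $\|D^n\|$ bounded in terms of $n$ only. Passing to invariants proves the first assertion for connected $X$.

In general the components of $X$ are open. So a bounded (continuous) cochain on $X$ is a uniformly bounded family of (continuous) cochains on the components. Since our bounds do not depend on the component, the maps $\theta$ and $D$ can be applied componentwise.

It follows that $i_b^*$ has a norm--decreasing inverse, so it is an isometric isomorphism. Finally, suppose that $i^n$ is injective and let $\alpha\in H_c^n(X)$. If a bounded cocycle $\varphi$ represents $i^n(\alpha)$, then so does $\theta\varphi$. Hence $\theta\varphi$ represents $\alpha$, and $\|\alpha\|\leq\|\varphi\|$. Thus $\|\alpha\|=\|i^n(\alpha)\|$.
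\end{proof}

\subsection{Proof of Theorem~\ref{para:teo}}
We may assume that $X$ is paracompact and locally contractible. By homotopy invariance, the hypothesis of Proposition~\ref{local:prop} holds for all $n$, so $\kappa^*$ is an isomorphism. Since $X$ is HLC, $\nu^*$ is an isomorphism too, and hence so is $i^*$. The other assertions follow from Proposition~\ref{descent:prop}. \qed

\subsection{Proofs of Theorems~\ref{metr:teo} and~\ref{sharp:teo}(1)}
Let $X$ be paracompact and locally simply connected, and let $U$ be an open neighbourhood of $x$. Choose an open $F_\sigma$--neighbourhood of $x$ in $U$, and let $U'$ be its component containing $x$. Then $U'$ is open, paracompact and locally simply connected. If $V\ni x$ is an evenly covered open subset of $U'$, the inclusion $V\hookrightarrow U$ factors through the universal covering $\widetilde{U'}$.

Proposition~\ref{low:prop} gives $H^q_{b,c}(\widetilde{U'})=0$ for $q=1,2$. If $X$ is metrizable, Propositions~\ref{metrfill:prop} and~\ref{contract:prop} give the same for every $q\geq1$. So Theorems~\ref{sharp:teo}(1) and~\ref{metr:teo}(1) follow from Proposition~\ref{local:prop}. The rest of Theorem~\ref{metr:teo} follows from Proposition~\ref{descent:prop} and the identity $\nu^*=i^*\circ\kappa^*$. Corollary~\ref{hlc:cor} follows by homotopy invariance. \qed

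\section{Three (counter)examples}\label{ex:sec}

Most of this section is devoted to the proof of Theorem~\ref{sharp:teo}(2). The construction starts from a variant of the classical Cantor tree space.

Let $M$ be the set of finite binary words and $E$ the set of infinite ones. We write $m\prec a$ if $m\in M$ is a prefix of $a\in E$. In this case $a(m)\in\{0,1\}$ denotes the letter of $a$ which follows $m$.

\begin{lemma}\label{diag:lemma}
For every function $\xi\colon M\to\R$ there is $a\in E$ such that the sequence $(a(m)-\xi(m))_{m\prec a}$ does not converge.
\end{lemma}
\begin{proof}
Choose $a$ letter by letter. At each step the two possible values of the next term differ by $1$, so one of them is at distance at least $1/2$ from the previous term.
\end{proof}

\subsection{Construction of the space}
Let $\Lambda$ be the binary tree with doubled edges. Precisely, its vertex set is $M$, and for $m\in M$ and $\epsilon,\epsilon'\in\{0,1\}$ there is an edge $e(m\epsilon\epsilon')$ of length $1$ from $m$ to $m\epsilon$. Let $d$ be the path metric. If an edge $e(w)$ is incident to $m$, then $m$ is a proper prefix of $w$, and we call the next letter of $w$ the \emph{label of $e(w)$ at $m$}.

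For $a\in E$, the edges $e(w)$ with $w\prec a$ form a ray $R_a$ through the vertices $m\prec a$. At each such vertex $m$, the incident edges of $R_a$ have label $a(m)$.

Let $Y=\Lambda\times[0,1)$, and identify $\Lambda$ with $\Lambda\times\{0\}$. On $Z=Y\sqcup E$ we declare a set $O$ to be open if $O\cap Y$ is open and $O$ contains a subray of $R_a$ for every $a\in O\cap E$. For $a\in E$ and $r\geq2$ put
$$
B(a,r)=\{a\}\cup\{(z,t)\in Y\mid d(z,R_a)\leq r,\ t\leq1-1/r\}.
$$
These sets cover $Z$. They are closed, because distinct rays diverge. Moreover, $B(a,r)$ is the intersection of the interiors of the sets $B(a,r')$ with $r'>r$.

\begin{lemma}\label{Z:lemma}
The space $Z$ is Hausdorff and regular, and $\Rb_a=R_a\cup\{a\}$ is a compact arc. If $C\subseteq Z$ is compact, every $a\in E$ has a neighbourhood $O$ with $C\cap O\subseteq\Rb_a$.
\end{lemma}
\begin{proof}
Points are closed, and so are compact subsets of $Y$. This gives regularity at the points of $Y$. An open neighbourhood $O\subseteq B(a,2)$ of $a$ contains a closed subray of $R_a$. By normality of $Y$, it contains a closed neighbourhood $O'$ of that subray in $Y$. Then $O'\cup\{a\}$ is a closed neighbourhood of $a$. So $Z$ is Hausdorff and regular, and the continuous bijection $[0,\infty]\to\Rb_a$ is a homeomorphism.

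If the last assertion failed, the set $(C\cap B(a,2))\setminus\Rb_a$ would contain a sequence $(z_k,t_k)$ with $z_k$ leaving every bounded part of $\Lambda$. Every subset of this sequence is closed in $Z$, which contradicts the compactness of $C$.
\end{proof}

Let $W=Z\times S^1$, where $S^1$ is the boundary of the closed unit disc $D\subseteq\mathbb C$. A \emph{block} is a finite, possibly empty, union of sets $B(a,r)\times S^1$.

For $a\in E$ and $m\in M$, let $n_a(m)=0$ if $m\prec a$. Otherwise, let $n_a(m)$ be the length of the longest common prefix of $m$ and $a$. Define $j_a\colon Y\times S^1\to D$ by
$$
j_a(z,t,u)=u^{n_a(m)}\qquad\text{if } d(z,m)\leq1/3,
$$
and by affine interpolation in $z$ on the middle third of each edge. The function $n_a$ is eventually constant along each ray $R_b$. So $j_a$ extends continuously to $W$, and depends only on $u$ near each circle $\{b\}\times S^1$. We obtain a continuous map $j=(j_a)_{a\in E}$ from $W$ to the compact convex set $\Omega=D^E$.

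Let $W^+=W\cup\{\infty\}$, where $W$ is open and the complements of blocks form a neighbourhood basis at $\infty$. This space is Hausdorff and regular. We set
$$
X=\{(w,j(w))\mid w\in W\}\cup(\{\infty\}\times\Omega)\ \subseteq\ W^+\times\Omega .
$$
We write $X=W\sqcup\Omega$, and denote the projection $X\to\Omega$ again by $j$. The set $W$ is open in $X$. The points of $\Omega$ have the basic neighbourhoods
$$
V(U,B)=j^{-1}(U)\setminus B,
$$
where $B$ is a block and $U\subseteq\Omega$ is a product of non--empty convex open subsets of $D$, all but finitely many of them equal to $D$.

An open set containing the compact set $\Omega$ contains the complement of a block. Blocks are countable unions of compact metrizable sets. Hence $X$ is Lindel\"of and, being Hausdorff and regular, paracompact. Open subsets of $X$ contained in a block are $F_\sigma$--sets, and so are the sets $V(U,B)$. All these sets are therefore paracompact.

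\subsection{Weak contractibility}
Let $X_0=X\setminus(E\times S^1)$.

\begin{lemma}\label{push:lemma}
Let $V\subseteq X$ be open, and let $S$ be a point or a sphere of positive dimension. Every map $f\colon S\to V$ is homotopic in $V$ to a map into $V\cap X_0$.
\end{lemma}
\begin{proof}
If $f(S)$ lies in a single circle $\{a\}\times S^1$, push it slightly along $\Rb_a$. So assume that this is not the case. Each point of $W$ has a neighbourhood meeting at most one of these circles, and $f^{-1}(W)$ is Lindel\"of. Hence $f(S)$ meets $\{a\}\times S^1$ for at most countably many $a$, say $a_1,a_2,\ldots$

Let $\pi\colon W\to Z$ be the projection. Lemma~\ref{Z:lemma}, applied to the compact set $\pi\big(f(S)\cap(B(a_i,2)\times S^1)\big)$, gives an open neighbourhood $O_i$ of $a_i$ with
$$
f(S)\cap(O_i\times S^1)\subseteq\Rb_{a_i}\times S^1.
$$
The set $f^{-1}(\{a_i\}\times S^1)$ has a boundary point in $S$. Take a connected neighbourhood $G_i\subseteq f^{-1}(O_i\times S^1)$ of this point, of diameter less than $1/i$. Then $\pi f(G_i)$ contains a non--degenerate subarc of $\Rb_{a_i}$ ending at $a_i$. Choose a subarc $J_i$ of $\Rb_{a_i}$, from a vertex $m_i$ to $a_i$, so short that:
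\begin{enumerate}
\item $J_i\subseteq\pi f(G_i)$;
\item $J_i$ is disjoint from $\Rb_{a_l}$ for $l<i$;
\item $J_i\times\{u\}\subseteq V$ whenever $f(S)$ meets $J_i\times\{u\}$.
\end{enumerate}
The last condition can be met by compactness of $f(S)$. The arcs $J_i$ are pairwise disjoint. Since $J_i\subseteq O_i$, the set $f^{-1}((J_i\setminus\{m_i\})\times S^1)$ is open.

Every block $B$ meets only finitely many of the sets $J_i\times S^1$. Otherwise, by~(1), for infinitely many $i$ there would be $x_i,y_i\in G_i$ with $f(x_i)\in B$ and $\pi f(y_i)=a_i$. Along a subsequence, $x_i$ and $y_i$ would converge to a common point $x$. Then $f(x)\in B\subseteq W$, and each neighbourhood of $f(x)$ would meet infinitely many circles $\{a_i\}\times S^1$, which is impossible.

Define a homotopy $f_\tau$ by linearly contracting each $J_i$ to $m_i$, keeping the $S^1$--coordinate fixed, and leaving $f(x)$ unchanged outside $\bigcup_iJ_i\times S^1$. By~(3) it takes values in $V$. By the preceding observations it is continuous on $f^{-1}(W)\times[0,1]$.

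Suppose now that $f(x)\in\Omega$, and let $V(U,B)$ be a neighbourhood of $f(x)$. We may assume that $B\supseteq\Rb_a\times S^1$ for each of the finitely many coordinates $a$ restricted by $U$. If $J_i\times S^1$ misses $B$, then these coordinates $j_a$ are constant on each $J_i\times\{u\}$. Let $B'\supseteq B$ be a block containing the finitely many other sets $J_i\times S^1$. Then $f(x')\in V(U,B')$ implies $f_\tau(x')\in V(U,B)$ for all $\tau$. This proves continuity at the remaining points.
\end{proof}

\begin{prop}\label{weak:prop}
The space $X$ is weakly contractible, and has a basis of paracompact weakly contractible open sets.
\end{prop}
\begin{proof}
Define $H_\tau\colon X_0\to X_0$ to be the identity on $\Omega$, and set
$$
H_\tau(z,t,u)=(z,\max\{t,\tau\},u)\quad(0\leq\tau<1),\qquad H_1(z,t,u)=j(z,t,u).
$$
These maps preserve $j$ and send every $V(U,B)\cap X_0$ into itself. Moreover, the image of $H_\tau$ misses any given block when $\tau$ is close to $1$. It follows that $H$ is continuous, and that it deforms $V(U,B)\cap X_0$ onto the convex set $U$. By Lemma~\ref{push:lemma}, $V(U,B)$ is weakly contractible. This includes $X=V(\Omega,\emptyset)$.

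The open set $Y\times S^1$ is a locally finite polyhedron, so its points have small contractible open neighbourhoods. Finally, a point $(a,u)\in E\times S^1$ has small open neighbourhoods of the form $(O\cup\{a\})\times I$, where $I$ is an arc and $O\subseteq Y$ is contractible. Indeed, one can take $O=\{(z,t)\mid z\in T,\ t<\beta(z)\}$, where $T\subseteq\Lambda$ is an open subray of $R_a$ together with short initial segments of the edges leaving it, and $\beta$ is a positive continuous function. These neighbourhoods are weakly contractible by Lemma~\ref{push:lemma}.
\end{proof}

\subsection{A non--trivial continuous cocycle}
For a path $s$ in $W$, let $\omega(s)$ be the net change of argument of its $S^1$--coordinate, divided by $2\pi$. This is a continuous $1$--cocycle on $W$. The sets
$$
N_m=\{(z,t,u)\mid d(z,m)+t\leq1/3\},\qquad m\in M,
$$
are compact and pairwise disjoint. Choose continuous functions $\chi_m,\lambda_m\colon X\to[0,1]$ as follows.
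\begin{itemize}
\item $\chi_m$ vanishes outside $N_m$, and equals $1$ where $d(z,m)+t\leq1/4$.
\item $\lambda_m$ vanishes except at points $(z,t,u)$ such that $z$ lies on an edge with label $1$ at $m$, $1/16\leq d(z,m)\leq1/2$ and $t\leq1/2$. At such points, it equals $1$ if $1/8\leq d(z,m)\leq1/3$ and $t\leq1/16$.
\end{itemize}
Define continuous cochains $\eta_m\in C^1_c(X)$ and $\psi_m\in C^2_c(X)$ by
$$
\eta_m(s)=\min(\chi_m\circ s)\cdot\omega(s),\qquad \psi_m(\sigma)=\max(\lambda_m\circ\sigma)\cdot\delta\eta_m(\sigma),
$$
where $\eta_m(s)=0$ if $s$ is not contained in $N_m$. If $\psi_m$ or $\delta\psi_m$ is non--zero on a simplex, then one of the edges of that simplex lies in $N_m$. So we may set
$$
\psi=\sum_m\psi_m,\qquad\varphi=\delta\psi=\sum_m\delta\psi_m,
$$
and the last sum has at most six non--zero terms on any $3$--simplex. The factor $\max(\lambda_m\circ\sigma)$ serves to read off the letter $a(m)$ when $\sigma$ is close to $R_a\times S^1$.

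\begin{lemma}\label{read:lemma}
For each $a\in E$ there is a locally finite family $\{L_m\}_{m\prec a}$ of closed subsets of $X$, disjoint from $\Rb_a\times S^1$, such that
$$
\psi_m=a(m)\,\delta\eta_m\qquad\text{on } S_2(X\setminus L_m).
$$
\end{lemma}
\begin{proof}
Let $T_a=\{(z,t,u)\mid d(z,R_a)<1/16,\ t<1/16\}$ and
$$
L_m=\{(z,t,u)\mid d(z,m)\leq1/2,\ t\leq1/2\}\setminus T_a.
$$
These compact sets lie in the closed set $B(a,2)\times S^1$, form a locally finite family in $Y\times S^1$, and miss the open set $T_a\cup(\{a\}\times S^1)$. So the family is locally finite in $X$.

Let $\sigma\in S_2(X\setminus L_m)$. If $a(m)=0$, then no edge with label $1$ at $m$ belongs to $R_a$. Hence $\lambda_m$ vanishes outside $L_m$, and $\psi_m(\sigma)=0$.

Suppose that $a(m)=1$ and $\delta\eta_m(\sigma)\neq0$. Then $\sigma$ meets $N_m$. It is not contained in the region $d(z,m)+t\leq1/4$, where $\eta_m=\omega$ is a cocycle. By connectedness, $\sigma$ passes through a point with $1/4\leq d(z,m)+t\leq1/3$. This point is not in $L_m$, so it is in $T_a$. Thus $t<1/16$, $d(z,m)>3/16$, and $z$ lies on an edge of $R_a$. So $\lambda_m=1$ at this point, and $\psi_m(\sigma)=\delta\eta_m(\sigma)$.
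\end{proof}

\begin{lemma}\label{cont:lemma}
The cocycle $\varphi$ is continuous.
\end{lemma}
\begin{proof}
Fix $s_0\in S_3(X)$ and $\varepsilon>0$. We claim that for every $a\in E$ there are a prefix $w_a\prec a$ and a neighbourhood of $s_0$ on which $|\delta\psi_m|\leq\varepsilon$ for all words $m$ beginning with $w_a$.

Consider first the words $m\prec a$. The image of $s_0$ meets only finitely many of the sets $L_m$, and the union of the others is closed. By Lemma~\ref{read:lemma}, there is a neighbourhood of $s_0$ on which $\delta\psi_m=0$ for all but finitely many $m\prec a$.

For the other words, choose $c\in\N$ such that every edge of $\Delta_3$ can be cut into $c$ intervals whose images under $j_a\circ s_0$ have diameter less than $1$. The same intervals work for all $s$ in a neighbourhood of $s_0$. If an edge $e$ of such an $s$ lies in $N_m$, then $j_a=u^{n_a(m)}$ along $e$, and this function makes less than one turn on each interval. Hence $n_a(m)|\omega(e)|\leq c$. Since $\delta\psi_m(s)$ involves four faces with three edges each,
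$$
n_a(m)\,|\delta\psi_m(s)|\leq12c .
$$
If $m\not\prec a$ begins with $w_a$, then $n_a(m)$ is at least the length of $w_a$. So any sufficiently long $w_a$ satisfies the claim.

By compactness of $\{0,1\}^{\N}$ in the product topology, finitely many of the words $w_a$ suffice to provide a prefix for all $m$ outside a finite set $M_0$. On a neighbourhood of $s_0$, the cochain $\varphi$ is therefore within $6\varepsilon$ of the continuous cochain $\sum_{m\in M_0}\delta\psi_m$. As $\varepsilon$ is arbitrary, $\varphi$ is continuous at $s_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp:teo}(2)}
Suppose that $\varphi=\delta\psi'$ with $\psi'$ continuous. Since $X$ is weakly contractible, $\psi-\psi'=\delta\eta$ for some $\eta\in C^1(X)$. For $x\in Z$, let $\ell_x$ be the standard loop in $\{x\}\times S^1$.

Fix $a\in E$. For $x\in\Rb_a$, the annulus swept out between $\ell_a$ and $\ell_x$ gives a chain $A_x$ with $\partial A_x=\ell_x-\ell_a$. It is the difference of two simplices depending continuously on $x$. If $m\not\prec a$, then $N_m$ misses $\Rb_a\times S^1$. So Lemma~\ref{read:lemma} gives
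$$
\psi=\delta\Big(\sum_{m\prec a}a(m)\eta_m\Big)\qquad\text{on }\Rb_a\times S^1 .
$$
For $m\prec a$ we get $\psi(A_m)=a(m)$, whence
$$
\psi'(A_m)=a(m)-\eta(\ell_m)+\eta(\ell_a).
$$
The left--hand side converges to $\psi'(A_a)$ as $m$ runs through the prefixes of $a$. This holds for every $a$, contradicting Lemma~\ref{diag:lemma}. Hence $H_c^3(X)\neq0$.

By Proposition~\ref{weak:prop} the space $X$ is HLC, so $\check H^3(X)\cong H^3(X)=0$ and $\kappa^3$ is not onto. The members $V$ of the basis in that proposition satisfy $H^1_{b,c}(V)=H^2_{b,c}(V)=0$ by Proposition~\ref{low:prop}. By Proposition~\ref{local:prop}, they cannot all satisfy $H^3_{b,c}(V)=0$. \qed

\subsection{A non--paracompact example}
The subspace $Z_0=\Lambda\cup E$ of $Z$ is Hausdorff, regular and locally contractible. Indeed, a basic neighbourhood of $a\in E$ is a subarc of $\Rb_a$ with short segments attached, and can be contracted by first shrinking these segments. We show that $i^1$ is not onto for $Z_0$.

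A compact subset of $Z_0$ contains finitely many points of $E$. By Lemma~\ref{Z:lemma}, it can be mapped into $\Lambda$ by collapsing arbitrarily short terminal subarcs. Hence $H_1(\Lambda)\to H_1(Z_0)$ is injective, and every class in $H^1(\Lambda)$ extends to $Z_0$.

Extend the class of the cellular cocycle $e(m\epsilon\epsilon')\mapsto\epsilon'-\epsilon$. For any singular cocycle representing the extension, there is $\xi\colon M\to\R$ such that its value on the initial segment of $R_a$ ending at $m\prec a$ is $a(m)-a(\emptyset)-\xi(m)$. If the cocycle were continuous, these values would converge for every $a$, against Lemma~\ref{diag:lemma}.

\subsection{The Hawaiian earring}
Write the Hawaiian earring $\mathbb E$ as a shrinking wedge of copies $G_1,G_2,\ldots$ of the figure eight $G$, with retractions $r_k\colon\mathbb E\to G_k\cong G$. We have $H_b^2(G)\neq0$~\cite{Brooks}. Since $i_b^2$ is onto, there is a cocycle $q\in C^2_{b,c}(G)$ with no bounded primitive. The cocycle $\varphi=\sum_k2^{-k}r_k^*q$ is continuous.

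A continuous primitive of $\varphi$ would be bounded on the paths in some neighbourhood of the wedge point, hence on $S_1(G_k)$ for large $k$. But $\varphi$ restricts on $G_k$ to $2^{-k}q$ plus a constant, and a constant $2$--cochain is the coboundary of a constant $1$--cochain. So $q$ would have a bounded primitive.

Thus $H_c^2(\mathbb E)\neq0$. On the other hand, $\check H^2(\mathbb E)=0$ and $H^2(\mathbb E)=0$, because $\mathbb E$ is one--dimensional (see~\cite{CF} for the singular case). So both $\kappa^2$ and $i^2$ can fail to be isomorphisms for compact, metrizable, locally path connected spaces.

\begin{thebibliography}{Mdz09}

\bibitem[BM62]{BM} M.~G. Barratt and J.~Milnor, \emph{An example of anomalous singular homology}, Proc. Amer. Math. Soc. \textbf{13} (1962), 293--297.

\bibitem[Bot75]{Bott} R.~Bott, \emph{Some remarks on continuous cohomology}, Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975, pp.~161--170.

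\bibitem[Bre97]{Bredon} G.~E. Bredon, \emph{Sheaf theory}, second ed., Graduate Texts in Mathematics, vol.~170, Springer, 1997.

\bibitem[Bro81]{Brooks} R.~Brooks, \emph{Some remarks on bounded cohomology}, Riemann surfaces and related topics, Ann. of Math. Stud., vol.~97, Princeton Univ. Press, 1981, pp.~53--63.

\bibitem[CF59]{CF} M.~L. Curtis and M.~K. Fort, Jr., \emph{Singular homology of one-dimensional spaces}, Ann. of Math. \textbf{69} (1959), 309--313.

\bibitem[Dit70]{Ditor} S.~Z. Ditor, \emph{On a lemma of Milutin concerning averaging operators in continuous function spaces}, Trans. Amer. Math. Soc. \textbf{149} (1970), 443--452.

\bibitem[Dol63]{Dold} A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. \textbf{78} (1963), 223--255.

\bibitem[Eng89]{Eng} R.~Engelking, \emph{General topology}, second ed., Heldermann, 1989.

\bibitem[Fri11]{Fri} R.~Frigerio, \emph{(Bounded) continuous cohomology and Gromov's proportionality principle}, Manuscripta Math. \textbf{134} (2011), 435--474. Statement numbers refer to arXiv:0903.4412.

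\bibitem[FP12]{FP} R.~Frigerio and C.~Pagliantini, \emph{Relative measure homology and continuous bounded cohomology of topological pairs}, Pacific J. Math. \textbf{257} (2012), 91--130.

\bibitem[Gro82]{Gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{56} (1982), 5--99.

\bibitem[Iva87]{Iva87} N.~V. Ivanov, \emph{Foundations of the theory of bounded cohomology}, J. Soviet Math. \textbf{37} (1987), 1090--1115.

\bibitem[Iva17]{Iva17} N.~V. Ivanov, \emph{Notes on the bounded cohomology theory}, arXiv:1708.05150.

\bibitem[KPZ25]{KPZ} T.~Kuessner, J.~Przewocki and A.~Zastrow, \emph{On measure homology of mildly wild spaces}, arXiv:2506.03368.

\bibitem[L\"oh06]{Loh} C.~L\"oh, \emph{Measure homology and singular homology are isometrically isomorphic}, Math. Z. \textbf{253} (2006), 197--218.

\bibitem[MM85]{MM} S.~Matsumoto and S.~Morita, \emph{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. \textbf{94} (1985), 539--544.

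\bibitem[Mdz09]{Mdz} L.~Mdzinarishvili, \emph{Continuous singular cohomology}, Georgian Math. J. \textbf{16} (2009), 321--341.

\bibitem[Mos76]{Mostow} M.~A. Mostow, \emph{Continuous cohomology of spaces with two topologies}, Mem. Amer. Math. Soc. \textbf{7} (1976), no.~175.

\bibitem[RSS93]{RSS} D.~Repov\v s, P.~V. Semenov and E.~V. \v S\v cepin, \emph{On zero-dimensional Milutin maps and Michael selection theorems}, Topology Appl. \textbf{54} (1993), 77--83.

\end{thebibliography}

\end{document}
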